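\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\inte}{\operatorname{int}}

\title{Shape changes and homeomorphisms of tiling spaces\\ without unique ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Julien and Sadun factored every homeomorphism of minimal, uniquely ergodic tiling spaces with finite local complexity into a quasi-translation, a smooth shape change and a local equivalence. We remove both dynamical hypotheses and extend the factorization to homotopy equivalences. The shape change is smooth in dimensions $d\le3$ and continuous in general. We also show that the cohomology classes of homeomorphisms are exactly the classes of proper cocycles. The loss of smoothness is unavoidable for every $d\ge5$: we construct minimal tiling spaces that are homeomorphic, but are neither diffeomorphic nor related by a smooth shape change and a local equivalence. Smoothness in dimension four is left open.

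\smallskip\noindent
{\small {\it MSC codes:} 37B52 (primary), 37A20, 52C23, 57Q25 (secondary)}
\end{abstract}

\section{Introduction}

This paper concerns the ways in which two spaces of tilings of $\R^d$ can be topologically the same. Our tiling spaces are compact, have \emph{finite local complexity} (FLC), and are \emph{aperiodic}, meaning that none of their tilings has a nonzero period. The suspension of a free $\Z^d$-subshift is the basic example. We assume nothing about minimality or invariant measures unless we say so.

Three kinds of maps between such spaces are well understood. A \emph{quasi-translation} has the form $\tau_s(T)=T-s(T)$, with $s:\Omega\to\R^d$ continuous. A \emph{shape change} $h_b$ moves the vertices of each tiling $T$ by a homeomorphism $b_T$ of $\R^d$ whose increments are determined by the local pattern. It is \emph{smooth} if the maps $b_T$ are $C^\infty$; their inverses need not be. An \emph{MLD equivalence} is an invertible local recoding that commutes with translations.

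Julien and Sadun \cite[Theorem 1.1]{JS} proved that if $\Omega$ is minimal and uniquely ergodic, then every homeomorphism $\Omega\to\Omega'$ is a quasi-translation, followed by a smooth shape change, followed by an MLD equivalence. They attach to the homeomorphism a class in $H^1(\Omega;\R^d)$, and average it until its derivative is nearly constant. This leaves two questions.
\begin{enumerate}
\item Does the factorization survive when there is no single average?
\item Which cohomology classes then come from homeomorphisms?
\end{enumerate}
Our main result answers the first.

\begin{thm}\label{A}
Let $f:\Omega\to\Omega'$ be a homotopy equivalence of aperiodic FLC tiling spaces of dimension $d$. There are an FLC tiling space $\Omega''$, a quasi-translation $\tau_s:\Omega\to\Omega$, a shape change $h_b:\Omega\to\Omega''$ and an MLD equivalence $\phi:\Omega''\to\Omega'$ such that
\[ f=\phi\circ h_b\circ\tau_s . \]
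They can be chosen so that
\begin{itemize}
\item if $d\le3$, every $b_T$ is a $C^\infty$ diffeomorphism, and
\item if $f$ is a homeomorphism, then $\tau_s$ is a homeomorphism isotopic to the identity, and $\sup|s|$ is as small as we please.
\end{itemize}
\end{thm}

In particular, homotopy equivalent tiling spaces are homeomorphic. Also, every homeomorphism is isotopic, and arbitrarily close, to one that is local in both directions. The isotopy statement was conjectured by Julien (see the arXiv version of \cite{Jul}). Rand and Sadun \cite{RS} obtained local approximations that need not be injective. A local homeomorphism in the right homotopy class was found in \cite[Section 8]{JS}, under unique ergodicity.

For the second question, represent a class by a cocycle $a_T(v)$, as in Section~\ref{s2}. Call it \emph{proper} if $\inf_T|a_T(v)|\to\infty$ as $|v|\to\infty$.

\begin{thm}\label{B}
Let $\Omega$ be an aperiodic FLC tiling space and let $\alpha\in H^1_s(\Omega;\R^d)$. The following are equivalent:
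\begin{enumerate}
\item $\alpha$ is the class of a shape change;
\item $\alpha$ is the class of a homeomorphism onto an aperiodic FLC tiling space;
\item $\alpha$ is proper.
\end{enumerate}
If $d\le3$, the shape change can be taken to consist of diffeomorphisms.
\end{thm}

Thus for $d\le3$ the theorem of Julien and Sadun holds as they stated it, with both dynamical hypotheses deleted. In high dimensions it does not.

\begin{thm}\label{C}
For every $d\ge5$ there are homeomorphic minimal aperiodic FLC tiling spaces $\Omega$ and $\Omega'$ of dimension $d$ such that
\begin{itemize}
\item $\Omega'$ is not MLD to the image of $\Omega$ under any smooth shape change, and
\item no homeomorphism $\Omega\to\Omega'$ is $C^1$ along orbits with a derivative that is invertible and continuous on $\Omega$.
\end{itemize}
\end{thm}

We do not know whether the shape change in Theorem~\ref{A} can be made smooth when $d=4$. We also do not treat infinite local complexity.

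In dimension one the factorization goes back to Parry and Sullivan \cite{PS}, and needs no ergodic hypothesis. The closest result we know without such a hypothesis in higher dimensions is due to Lightwood and Ormes \cite{LO}. They showed that a bounded orbit injection between minimal $\Z^2$ Cantor systems yields a homeomorphism of the suspensions. Clark and Sadun \cite{CS} showed that return equivalence of tiling spaces implies homeomorphism, under assumptions that provide arbitrarily small cocycles. Corollary~\ref{return} gives this implication for minimal tiling spaces in every dimension, with no further assumption.

\bigskip

Theorems \ref{A} and \ref{B} rest on one observation. Seen from far away, a proper cocycle is close to bi-Lipschitz homeomorphisms. These local models can be joined using the deformation theorem of Edwards and Kirby, in a number of rounds that depends only on $d$. Patching in finitely many rounds is a familiar device in geometric topology; see for instance \cite{TV}. Here the choices are made by local rules.

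Theorem~\ref{C} takes three steps. We first construct a locally bi-Lipschitz immersion that carries a Kirby--Siebenmann obstruction and is affine on a definite part of every small ball. This adapts a construction of Siebenmann \cite[Section 2]{Sie}. That bi-Lipschitz maps can carry the obstruction is known from work of Sullivan (see \cite{TV}, and \cite{McM} for a recent use); we need the affine pieces as well. Next we build a minimal subshift containing ever larger pictures of the immersion. Finally we add labels that restrict the self-homeomorphisms of its suspension.

Section~\ref{s2} sets up cocycles and shape changes, Section~\ref{s3} contains the patching argument, and Section~\ref{s4} proves Theorems \ref{A} and \ref{B}. The three steps of Theorem~\ref{C} occupy Sections \ref{s5}--\ref{s7}.

\section{Tilings, cocycles and shape changes}\label{s2}

As in \cite[Section 2]{JS}, we regard tilings as Delone sets with labels in a finite set. Write $T[r]$ for the restriction of $T$ to the closed ball of radius $r$ about $0$. For large $r$ and small $\eps$, the \emph{boxes}
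\[ \{T'-x:\ T'[r]=T[r],\ |x|<\eps\} \]
form a basis for the topology of $\Omega$. A box is the product of a ball, with \emph{coordinate} $x$, and a totally disconnected compact set. Hence the path components of $\Omega$ are its orbits. By the Delone property there are $r_0,\eps_0>0$ such that, for all $S\in\Omega$,
\begin{equation}\label{rigid}
S[r_0]=(S-x)[r_0]\ \text{ and }\ |x|<\eps_0\quad\Longrightarrow\quad x=0 .
\end{equation}

\begin{defin}
A continuous function $s$ on $\Omega$ is \emph{pattern equivariant} (PE) if $s(T)$ is determined by $T[R]$ for some $R$. A continuous map $f:\Omega\to\Omega'$ is PE if for each $r$ there is an $R$ such that $T[R]$ determines $f(T)[r]$. (Such maps are called \emph{local} in \cite{JS,RS}.) An \emph{MLD equivalence} is a PE homeomorphism with PE inverse that commutes with translations.

A \emph{cocycle} is a continuous map $\Omega\times\R^d\to\R^d$, $(T,v)\mapsto a_T(v)$, with
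\[ a_T(x+v)=a_T(x)+a_{T-x}(v). \]
It is PE if the restriction of $a_T$ to $B(0,1)$ is determined by some $T[R]$. The \emph{coboundary} of $s:\Omega\to\R^d$ is $(\partial s)_T(v)=s(T-v)-s(T)$. The group $H^1_s(\Omega;\R^d)$ consists of PE cocycles modulo coboundaries of PE functions.
\end{defin}

For minimal $\Omega$ this is the strong cohomology of \cite[Section 4]{JS}, which is isomorphic to $\check H^1(\Omega;\R^d)$. Compactness and the cocycle identity give $|a_T(v)|\le L(|v|+1)$ for some $L$. Coboundaries are bounded, so they do not affect properness. Bump functions of box coordinates give PE partitions of unity, so PE functions are dense among continuous ones.

The next lemma is known for minimal spaces \cite{JS,RS}. We include a proof that does not use minimality.

\begin{lem}\label{basic}
Let $f:\Omega\to\Omega'$ be continuous.
\begin{enumerate}
\item[(a)] The equation $f(T-v)=f(T)-f_T(v)$ defines a cocycle. The maps homotopic to $f$ are the maps $f-s:T\mapsto f(T)-s(T)$ with $s$ continuous, and $(f-s)_T=f_T+(\partial s)_T$.
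\item[(b)] There are arbitrarily small $s$ for which $f-s$ is PE.
\item[(c)] If $f$ is PE, so is its cocycle, and $f-s$ is PE if and only if $s$ is.
\item[(d)] If $f$ is PE and bijective, then $f^{-1}$ is PE.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $H:Z\times[0,1]\to\Omega'$ is continuous, then $H(z,t)=H(z,0)-u(z,t)$ for a unique $u$. Near a given $z$, cut $[0,1]$ into intervals, each of which $H$ maps into one box. There the increments of $u$ are those of the coordinate, so $u$ is continuous. Apply this to $f(T-tv)$ and to homotopies. The identities are immediate.

(b) Choose a finite PE partition of unity $\{\chi_i\}$ such that $f$ maps the support of $\chi_i$ into a small box, and let $x_i(T)$ be the coordinate of $f(T)$ in that box. On the support of $\chi_j$,
\[ f+\sum_i\chi_ix_i=(f+x_j)+\sum_i\chi_i\,(x_i-x_j). \]
By FLC, the quantities $(f(T)+x_j(T))[r]$ and $x_i(T)-x_j(T)$ take finitely many values and are locally constant on their compact domains. They are therefore determined by a large patch of $T$, and the map is PE.

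(c) Suppose $T[R]=T'[R]$ with $R$ large, and let $|v|\le1$. Then $f(T)$ and $f(T')$ agree on a large ball, and so do $f(T-v)$ and $f(T'-v)$. By \eqref{rigid}, $f_T(v)-f_{T'}(v)$ is zero or has norm at least $\eps_0$. It is continuous and vanishes at $v=0$, so it is zero. If $f-s$ is PE, the same reasoning applies to $s(T)-s(T')$, which is small by uniform continuity. The converse is clear.

(d) Suppose $f(T)[R]=f(T')[R]$ with $R$ large. By uniform continuity of $f^{-1}$, the tiling $T'$ agrees on a large ball with $T-x$ for some small $x$. Then $f(T')$ agrees on a large ball with both $f(T)$ and $f(T)-f_T(x)$. So $f_T(x)=0$ by \eqref{rigid}, and $x=0$ by injectivity.
\end{proof}

The \emph{class} $[f]\in H^1_s(\Omega;\R^d)$ is the class of the cocycle of any PE map homotopic to $f$. By the lemma it is well defined.

\begin{defin}
Let $b$ be a PE cocycle such that every $b_T$ is a homeomorphism of $\R^d$, and let $R$ be large. The \emph{shape change} $h_b$ sends $T$ to the set $\{b_T(p):p\in T\}$, where $b_T(p)$ carries the label $(T-p)[R]$.
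\end{defin}

The maps $b_T$ form a compact family of homeomorphisms, and so do their inverses. Hence $h_b$ is a PE map onto an FLC tiling space, and $h_b(T-v)=h_b(T)-b_T(v)$. For large $R$, the label at $b_T(p)$ determines the neighbors of $p$ and their displacements under $b_T$. One can thus recover $T$ point by point, and $h_b$ is a homeomorphism. The shape changes of \cite[Section 8]{JS} are the smooth ones, their $1$-form being $db_T$.

\begin{lem}\label{factor}
Let $g:\Omega\to\Omega'$ be a PE map that induces a bijection between the sets of orbits, and whose cocycle $b$ consists of homeomorphisms. Then $g$ is a homeomorphism, and $g=\phi\circ h_b$ for an MLD equivalence $\phi$.
\end{lem}

\begin{proof}
The map $g$ is a continuous bijection of compact spaces. The map $g\circ h_b^{-1}$ commutes with translations, and it and its inverse are PE by Lemma~\ref{basic}(d).
\end{proof}

\section{Patching homeomorphisms along a tiling}\label{s3}

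We use two classical theorems. The first is the deformation theorem of Edwards and Kirby \cite[Theorem 5.1]{EK}, which contains \v Cernavski\u\i's local contractibility theorem.

\begin{thm}\label{EK}
Let $M$ be a manifold without boundary, with a metric. Let $U$ be an open neighborhood of a compact set $K$, and let $\eps>0$. There is $\delta>0$ such that every embedding $e:U\to M$ moving points less than $\delta$ agrees on $K$ with a homeomorphism $E$ of $M$ that is compactly supported in $U$, is isotopic to the identity, and moves points less than $\eps$.

One can make $E$ depend continuously on $e$. Given a closed set $D$ with a neighborhood $V$, one can also make $E$ the identity on $D$ whenever $e$ is the identity on $U\cap V$.
\end{thm}

The second is the relative form of uniqueness of smoothings in low dimensions; see \cite{Moi}, \cite{Mun} and \cite[Essay V, Section 5]{KS}.

\begin{thm}\label{low}
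Let $d\le3$, and let $F$ be a homeomorphism of $\R^d$ that is a $C^\infty$ diffeomorphism near a compact set $K$. Then $F$ is a uniform limit of $C^\infty$ diffeomorphisms that agree with $F$ on $K$.
\end{thm}

Call $\Omega$ \emph{normalized} if every open ball of radius $1/2$ meets every $T\in\Omega$. This can be arranged by rescaling. We need a version of the standard marker lemma of symbolic dynamics.

\begin{lem}
There is $m=m(d)$ with the following property. If $\Omega$ is normalized, there is a rule that selects \emph{markers} among the points $p\in T$ and gives them colors $1,\dots,m$, using only $(T-p)[R]$ for some fixed $R$. Every point of $\R^d$ is at distance less than $2$ from a marker, and markers of the same color are more than $10$ apart.
\end{lem}

\begin{proof}
For some $R'$, distinct points of a tiling at distance at most $10$ have different $R'$-patches, since otherwise compactness would produce a periodic tiling. Order the finitely many $R'$-patches, and examine the points in that order. Make a point a marker if no earlier marker is at distance less than $1$. Give it the least color not used by an earlier marker within distance $10$. A volume count bounds the number of colors.
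\end{proof}

Put $r_i=3-i/m$. Let $U_i(T)$ be the union of the open balls $B(p,r_i)$ over markers of color at most $i$. Let $U_i'(T)$ be the same union over markers of color less than $i$. Thus $U_0=\emptyset$ and $U_m=\R^d$.

\begin{prop}\label{patch}
Let $\mathcal H$ be a compact set of homeomorphisms of $\R^d$, and let $\eps>0$. There is $\delta>0$, depending only on $\mathcal H$ and $\eps$, with the following property. Let $\Omega$ be normalized. Let $a$ be a proper PE cocycle such that each $a_T$ is within $\delta$ of an element of $\mathcal H$ on $B(0,6)$. Then there is a PE function $s$ with $|s|\le\eps$ such that $a+\partial s$ consists of homeomorphisms, and of diffeomorphisms if $d\le3$.
\end{prop}

\begin{proof}
Theorem~\ref{EK} has the following uniform consequence. Given $\eps'$, there is $\eps''<1/2$ such that, for every compact $K\subset\overline B(0,5)$, an embedding of the open $\frac1{2m}$-neighborhood of $K$ that moves points less than $\eps''$ agrees on $K$ with a homeomorphism of $\R^d$ that moves points less than $\eps'$. Indeed, enlarging $K$ to a union of cubes of a fixed fine grid leaves finitely many cases.

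We construct continuous maps $A^i_T:U_i(T)\to\R^d$ such that
\begin{enumerate}
\item[(i)] $A_T^i(x)-a_T(x)$ has norm at most $\eps_i$, and is determined by $(T-x)[R_i]$ for some $R_i$;
\item[(ii)] $A^i_T(x)\ne A^i_T(x')$ whenever $0<|x-x'|\le1$.
\end{enumerate}
When $d\le3$ they will be local diffeomorphisms. The numbers $\delta\le\eps_0\le\dots\le\eps_m=\eps$ are chosen from right to left, as explained below. There is nothing to do for $i=0$.

Given $A^{i-1}$, set $A_T^i=A_T^{i-1}$ on $U'_i(T)$. Suppose first that $0$ is a marker of color $i$. Choose $F\in\mathcal H$ within $\delta$ of $a_T$ on $B(0,6)$, and put
\[ e=F^{-1}\circ A^{i-1}_T\quad\text{on } U_{i-1}(T)\cap B(0,6). \]
The families $\mathcal H$ and $\mathcal H^{-1}$ are equicontinuous on compact sets. So we can choose $\eps'$ such that $|F(x')-F(x)|\le\eps_i/3$ whenever $F\in\mathcal H$, $|x|\le4$ and $|x'-x|<\eps'$. We can then choose $\eps_{i-1}\le\eps_i/3$ so small that $e$ moves points less than $\eps''$. By (ii), $e$ is an embedding.

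Let $K$ be the closed $\frac1{2m}$-neighborhood of $U_i'(T)\cap B(0,4)$. Its open $\frac1{2m}$-neighborhood lies in the domain of $e$. Hence $e$ agrees on $K$ with a homeomorphism $E$ moving points less than $\eps'$. Put $G=F\circ E$. If $d\le3$, use Theorem~\ref{low} to replace $G$ by a diffeomorphism within $\eps_i/3$ of it, without changing it on $U_i'(T)\cap B(0,4)$. In either case
\[ G=A_T^{i-1}\ \text{ on } U_i'(T)\cap B(0,4),\qquad |G-a_T|\le\eps_i\ \text{ on }B(0,4). \]
All the data used to construct $G$ are determined by a patch of $T$ of fixed radius. Choose one $G$ for each such patch.

For any marker $p$ of color $i$, let $G$ be the map chosen for $T-p$. Set $A^i_T(p+x)=a_T(p)+G(x)$ for $|x|<r_i$. This agrees with the definition on $U'_i(T)$, and (i) holds. The same formula is valid on all of $U_i(T)\cap B(p,4)$, since no other ball of color $i$ meets $B(p,4)$. Two points of $U_i(T)$ at distance at most $1$ lie either both in $U_i'(T)$ or both in one such ball $B(p,4)$. This proves (ii).

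Finally put $s(T)=A^m_T(0)$. By (i), $A^m_T(x)=a_T(x)+s(T-x)$. So $s$ is determined by a patch and is continuous along orbits, and hence is PE. The map $(a+\partial s)_T=A^m_T-s(T)$ is locally injective and proper. By invariance of domain it is a covering map of $\R^d$, hence a homeomorphism.
\end{proof}

The markers also give isotopies. Fragmentation of this kind was used on tiling spaces by Aliste-Prieto and Petite \cite{AP}.

\begin{lem}\label{isotopy}
If $\tau_s$ is a homeomorphism and $\sup|s|$ is small enough, then $\tau_s$ is isotopic to the identity.
\end{lem}

\begin{proof}
Normalize $\Omega$. We isotope $\tau_s$ successively to homeomorphisms $\tau_{s_i}$, with $s_i$ small and $s_i(T-x)=0$ for $x\in U_i(T)$. Then $s_m=0$.

Let $\Xi$ be the set of tilings with a marker of color $i$ at $0$. For $T\in\Xi$, the map $x\mapsto x+s_{i-1}(T-x)$ embeds $B(0,4)$ and is the identity on $U_{i-1}(T)\cap B(0,4)$. Theorem~\ref{EK} gives a small homeomorphism $E_T$, supported in $B(0,4)$, that equals this map on $\overline B(0,3)$ and is the identity on $U_i'(T)$. The arrangement of markers near $0$ is locally constant on $\Xi$, so $E_T$ can be taken continuous in $T$.

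The map $(T,x)\mapsto T-x$ embeds $\Xi\times B(0,5)$ in $\Omega$ as an open set. Define $\theta(T-x)=T-E_T(x)$ there, and let $\theta$ be the identity elsewhere. Alexander's trick, applied to all the $E_T$ at once, isotopes $\theta$ to the identity. Take $\tau_{s_i}=\theta^{-1}\circ\tau_{s_{i-1}}$.
\end{proof}

\section{Proper classes and the factorization theorem}\label{s4}

The following lemma is a form of the well-known fact that coarse embeddings of $\R^d$ in itself are quasi-isometries.

\begin{lem}\label{qi}
If $a$ is a proper cocycle, there is $L$ such that
\[ L^{-1}|v|-L\le|a_T(v)|\le L(|v|+1)\quad\text{for all }T,v. \]
\end{lem}

\begin{proof}
First, $a_T$ is onto. Fix $w\in\R^d$. On a large sphere about $0$ we have $|a_T|>|w|$, and $a_T(v)-a_T(-tv)\ne0$ for $0\le t\le1$. So $a_T-w$ is homotopic there, through nonvanishing maps, to an odd map. By Borsuk's theorem it vanishes somewhere in the ball.

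Choose $\rho$ such that $|a_T(v)|\le1$ implies $|v|\le\rho$, for all $T$. Divide the segment from $0$ to $a_T(v)$ into at most $|a_T(v)|+1$ pieces of length at most $1$. Choose preimages of the division points, starting with $0$ and ending with $v$. Consecutive preimages are within $\rho$ of each other, so $|v|\le\rho(|a_T(v)|+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Clearly (1) implies (2). Let $f$ be any homotopy equivalence, with homotopy inverse $f'$. By Lemma~\ref{basic}(a), $f'\circ f=\tau_\sigma$ for some $\sigma$, and so
\[ f'_{f(T)}(f_T(v))=v+(\partial\sigma)_T(v). \]
The cocycle of $f'$ grows at most linearly, so that of $f$ is proper. In particular (2) implies (3).

Now let $a$ be a proper PE cocycle, with $L$ as in Lemma~\ref{qi}. Let $\mathcal H$ be the compact set of $L$-bi-Lipschitz homeomorphisms fixing $0$. Take $\delta$ from Proposition~\ref{patch}, with $\eps=1$. For large $r$, every map $v\mapsto a_T(rv)/r$ is within $\delta$ of $\mathcal H$ on $B(0,6)$. Otherwise there would be counterexamples with $r\to\infty$. They are $L$-bi-Lipschitz up to an additive error $L/r$, so by the Arzel\`a--Ascoli argument a subsequence would converge locally uniformly to an $L$-bi-Lipschitz embedding of $\R^d$. Its image is open and closed, so it would belong to $\mathcal H$, a contradiction.

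Scale the tilings by $1/r$, with $r$ also large enough to normalize $\Omega$. Proposition~\ref{patch} now gives (1), together with the statement for $d\le3$.
\end{proof}

\begin{prop}\label{general}
If $f:\Omega\to\Omega'$ is continuous, has a proper cocycle and induces a bijection between the sets of orbits, then $f=\phi\circ h_b\circ\tau_s$ with $\phi$ an MLD equivalence. If $d\le3$, the $b_T$ can be taken to be diffeomorphisms.
\end{prop}

\begin{proof}
By Lemma~\ref{basic} and Theorem~\ref{B}, some $g=f-\sigma$ is PE and has a cocycle $b$ of the required kind. By Lemma~\ref{factor}, $g=\phi\circ h_b$. The function $s(T)=b_T^{-1}(-\sigma(T))$ is continuous, and $g(T-s(T))=f(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
A homotopy equivalence is bijective on path components, and we have seen that its cocycle is proper. So Proposition~\ref{general} applies.

If $f$ is a homeomorphism, we choose $\sigma$ more carefully. Normalize $\Omega$, and let $\mathcal H=\{f_T:T\in\Omega\}$, which is a compact set of homeomorphisms. By Lemma~\ref{basic}(b), a small perturbation of $f$ is PE and has its cocycle uniformly as close to $f_T$ as we wish. Proposition~\ref{patch} then gives $g=f-\sigma$ as above, with $\sigma$ arbitrarily small. Now $\tau_s=g^{-1}\circ f$ is a homeomorphism. Since $b_T(s(T))=-\sigma(T)$, we have $|f_T(s(T))|\le3\sup|\sigma|$. So $s$ is arbitrarily small, and Lemma~\ref{isotopy} applies.
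\end{proof}

By a \emph{transversal} we mean a finite union $\Xi$ of sets $\{T':T'[r]=T[r]\}$ with $T[r]$ nonempty. Its \emph{return groupoid} is $\{(T,x):T\in\Xi,\ T-x\in\Xi\}$. Return equivalence provides the hypothesis of the next result.

\begin{cor}\label{return}
Let $\Omega,\Omega'$ be minimal aperiodic FLC tiling spaces of dimension $d$. If they have transversals $\Xi,\Xi'$ whose return groupoids are isomorphic as topological groupoids, then they are homeomorphic.
\end{cor}

\begin{proof}
The isomorphism consists of a homeomorphism $\theta:\Xi\to\Xi'$ and a continuous $c$ with $\theta(T-x)=\theta(T)-c(T,x)$. The inverse isomorphism is bounded on compact sets, so $|c(T,x)|\to\infty$ uniformly as $|x|\to\infty$.

For $T\in\Omega$ the set $\mathcal D(T)=\{p:T-p\in\Xi\}$ is a Delone set, with uniform constants. Let $\chi\ge0$ be continuous, compactly supported and positive on a large ball. For $p\in\mathcal D(T)$ put
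\[ f(T)=\theta(T-p)-\frac{\sum_{q\in\mathcal D(T)}\chi(q)\,c(T-p,q-p)}{\sum_{q\in\mathcal D(T)}\chi(q)} . \]
By the cocycle identity this does not depend on $p$. The map $f$ is continuous and bijective on the sets of orbits. Its cocycle differs from $c$ by a bounded amount on the return groupoid, and so is proper. Apply Proposition~\ref{general}.
\end{proof}

We will also need the averaging argument of \cite[Section 8]{JS}, in a form that allows many measures. For an invariant probability measure $\mu$, the \emph{Ruelle--Sullivan matrix} of $[a]$ is given by $C_\mu[a]\,v=\int a_T(v)\,d\mu(T)$. Fix a compactly supported smooth probability density $\chi$, let $\chi_r(y)=r^{-d}\chi(y/r)$, and set
\begin{equation}\label{conv}
a^r_T(v)=\int\chi_r(y)\bigl(a_T(v+y)-a_T(y)\bigr)\,dy .
\end{equation}
This cocycle is smooth in $v$, and equals $a+\partial s$ for $s(T)=\int\chi_r(y)a_T(y)\,dy$. If $a$ is PE, so is $s$.

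\begin{prop}\label{average}
In any dimension, if $C_\mu(\alpha)$ is invertible for every invariant probability measure $\mu$, then $\alpha$ is represented by a PE cocycle of diffeomorphisms.
\end{prop}

\begin{proof}
Using \eqref{conv}, take a representative $a$ that is smooth in $v$, with $Da_T(0)$ continuous in $T$. Then $Da^r_T(0)=\int\chi_r(y)Da_{T-y}(0)\,dy$. As $r\to\infty$, with $T$ varying arbitrarily, every weak limit of the averaging measures on $\Omega$ is invariant. So for large $r$, all the matrices $Da^r_T(v)=Da^r_{T-v}(0)$ lie close to the compact set $\{C_\mu(\alpha)\}_\mu$ of invertible matrices. Their inverses are bounded, and Hadamard's global inverse function theorem applies.
\end{proof}

\section{An immersion that cannot be smoothed}\label{s5}

From now on $d\ge5$.

\begin{defin}
An embedding $g:U\to\R^d$ of an open set $U\subset\R^d$ is \emph{porous} if it is bi-Lipschitz and, for some $c>0$, every ball of radius $r$ in $U$ contains a ball of radius $cr$ on which $g$ is affine.
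\end{defin}

Locally porous maps are closed under composition and under taking local inverses. They include all piecewise linear (PL) local homeomorphisms. A locally porous homeomorphism of $\R^d$ with compact support is porous.

We quote two results. The first is due to Kirby and Siebenmann \cite[Essay I, Section 4; Essay IV, Section 10; Essay V, Section 5]{KS}.

\begin{thm}\label{KS}
Let $M$ be a PL manifold without boundary, of dimension at least $5$, and let $C\subset M$ be closed. Each PL structure $\Theta$ on $M$ that is standard near $C$ has an invariant $\kappa(\Theta)\in\check H^3(M,C;\Z/2)$. It vanishes for the standard structure, and is natural under PL open embeddings and under shrinking $C$. Every class occurs.

We have $\kappa(\Theta)=\kappa(\Theta')$ if and only if $\Theta'=k^*\Theta$ for a homeomorphism $k$ isotopic to the identity relative to a neighborhood of $C$. In that case the isotopy can be taken arbitrarily small.
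\end{thm}

The second is the main theorem of Scharlemann and Siebenmann \cite{SS}.

\begin{thm}\label{SS}
Let two connected smooth manifolds without boundary, of dimension at least $5$, be given Whitehead compatible PL structures. Every $C^\infty$ homeomorphism between them, singular or not, is topologically isotopic to a PL homeomorphism.
\end{thm}

\begin{prop}\label{imm}
There are an open set $W\subset\R^d$, a compact set $K\subset W$ and an orientation preserving, locally porous map $f:W\to\R^d$ with the following property. For no $\eta>0$ is $f$ a uniform limit on $\inte K$ of $C^\infty$ maps that are injective on all subsets of diameter less than $\eta$.
\end{prop}

\begin{proof}
\emph{Step 1: an exotic structure and its rescalings.}
Write points of $\R^d=\R^3\times\R^{d-3}$ as $z=(x,y)$, and call $\{x=0\}$ the \emph{axis}. Let $\TT=\R^{d-3}/\Z^{d-3}$. We identify objects on $\R^3\times\TT$ with periodic objects on $\R^d$. Put
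\[ D=[\tfrac14,2]\times[-1,1]^2,\qquad D_0=[\tfrac34,1]\times[-\tfrac12,\tfrac12]^2 . \]
Then $D_0\cup\frac12D_0\subset\inte D$, and $\frac14\le|x|\le3$ on $D$.

The group $H^3((D_0,\partial D_0)\times\TT;\Z/2)$ is $\Z/2$. Choose a PL structure $\Theta_0$ on $\R^3\times\TT$ that is standard near the complement of $\inte D_0\times\TT$ and has nonzero invariant. Let $\Theta_j$ be its image under the scaling $z\mapsto2^{-j}z$.

Both $\Theta_0$ and $\Theta_1$ have nonzero invariant in $H^3((D,\partial D)\times\TT;\Z/2)=\Z/2$. Indeed, this can be tested on $\R^3\times B$ for any small cube $B\subset\TT$, and there $\Theta_1$ is a rescaled piece of $\Theta_0$. Fix a small $\eps\le1/32$. By Theorem~\ref{KS}, $\Theta_1=k^*\Theta_0$ for a periodic homeomorphism $k$ that is supported in $D\times\R^{d-3}$ and moves points less than $\eps$.

\emph{Step 2: pushing the obstruction onto the axis.}
Let $k_j(z)=2^{-j}k(2^jz)$ and $\Phi_j=k_0\circ\dots\circ k_j$. Then $\Phi_j^*\Theta_0=\Theta_{j+1}$. In computing $\Phi_j(z)$, the maps applied before $k_i$ move $z$ by less than $\eps2^{-i}$ in total. So $k_i$ acts trivially unless $\frac18<2^i|x|<4$. It follows that $\Phi_j$ is eventually constant in $j$ near each point off the axis, and that $\Phi=\lim\Phi_j$ satisfies
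\[ |\Phi(z)-z|\le\min(2\eps,\ |x|/2). \]
Thus $\Phi$ is continuous, fixes the axis, and maps its complement injectively into itself. Being at bounded distance from the identity, it is a periodic homeomorphism. It is the identity for $|x|\ge4$, and $\Phi^*\Theta_0$ is standard off the axis.

For $|x|\le\frac18$ the factor $k_0$ acts trivially, so $\Phi(z)=\frac12\Phi(2z)$. Moreover $\Phi(z)$ lies where $\Theta_0$ is standard, so $\Phi$ is PL in the ordinary sense on $0<|x|\le\frac18$. On the shell $\frac1{32}\le|x|\le\frac18$ it has finitely many affine pieces modulo periods, and the inner shells are rescaled copies of this one. So the linear parts of $\Phi$ near the axis form a finite set of invertible matrices. Since generic segments miss the axis, $\Phi$ is bi-Lipschitz near it.

Every ball of small radius $r$ near the axis contains a ball of radius $r/4$ at distance at least $r/2$ from the axis. Rescaling into the shell shows that this ball contains a ball of comparable radius on which $\Phi$ is affine. So $\Phi$ is porous near the axis.

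\emph{Step 3: the immersion.}
Regard $[-5,5]^3$ as a PL ball in $S^3$, and extend $\Theta_0$ and $\Phi$ trivially to $S^3\times\TT$. For small $\eps$, Theorem~\ref{EK} shows that $\Phi$ is isotopic to the identity there. So $\Theta=\Phi^*\Theta_0$ has nonzero invariant in $H^3(S^3\times B;\Z/2)$ for every small open cube $B\subset\TT$. Fix such a cube, centered at $0$, and identify $W=S^3\times B$ with an open subset of $\R^d$ by a PL homeomorphism.

The open PL manifold $(W,\Theta)$ has the homotopy type of $S^3$. It is therefore smoothable, because $PL/O$ is $6$-connected, and parallelizable, because $\pi_2(O(d))=0$. By Hirsch's theorem \cite{Hir} it immerses smoothly in $\R^d$. Whitehead's uniqueness theorem for compatible PL structures then gives a PL immersion $f:(W,\Theta)\to\R^d$, which we may take to preserve orientation. Off the axis, $f$ is PL in the ordinary sense. Near the axis it is the composition of $\Phi$ with the ordinary PL map $f\circ\Phi^{-1}$. So $f$ is locally porous.

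\emph{Step 4: the obstruction.}
Let $K=S^3\times\frac12\overline B$ and $W_1=S^3\times\frac14B$. Suppose that $g_n\to f$ as in the statement. Since $f$ is a local homeomorphism and $K$ is compact, for large $n$ we can write $g_n=f\circ e_n$, where $e_n:\inte K\to W$ is continuous and tends uniformly to the inclusion. If $e_n(z)=e_n(z')$, then $|z-z'|<\eta$ and $g_n(z)=g_n(z')$, so $z=z'$.

By Theorem~\ref{EK}, for large $n$ the embedding $e_n$ agrees on $W_1$ with a homeomorphism of $W$ isotopic to the identity. Hence the PL structure $e_n^*\Theta$ on $W_1$ has nonzero invariant.

This structure is the pullback of the standard one under $g_n$. Pull back the smooth structure of $\R^d$ by $g_n$ as well. The identity map from the standard $W_1$ to this smooth manifold is a $C^\infty$ homeomorphism. By Theorems \ref{SS} and \ref{KS}, the invariant is zero. This is a contradiction.
\end{proof}

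\section{A proper class with no smooth representative}\label{s6}

We now encode $f$ in a minimal subshift. Minimality forces us to insert each pattern densely into all larger ones, and we must do so without letting the distortion grow. Porosity provides the room.

A \emph{$\lambda$-map} is an orientation preserving $\lambda$-bi-Lipschitz homeomorphism of $\R^d$. If two $\lambda$-maps agree on the boundary of a cube, we may use one inside the cube and the other outside, and the result is a $\lambda$-map. To see this for the map and for its inverse, cut a segment where it crosses the boundary of the cube or of its image.

\begin{lem}\label{germ}
There are $\eta>0$, $\lambda\ge1$ and finitely many compactly supported porous $\lambda$-maps $G_i$ such that, for each $x\in K$, the ball $B(x,2\eta)$ lies in $W$ and $f$ agrees on it with some $G_i$.
\end{lem}

\begin{proof}
Let $B$ be a ball about $x$ on which $f$ is porous. Choose a PL homeomorphism $\theta$, compactly supported in $B$, that translates a neighborhood of $x$ into a region where $f$ is affine. Near $x$, the map $f\circ\theta$ is affine and orientation preserving, so it agrees with a compactly supported PL homeomorphism $\theta'$. Extend $f\theta^{-1}f^{-1}$ by the identity. Then $(f\theta^{-1}f^{-1})\circ\theta'$ is porous, has compact support, and equals $f$ near $x$. Now use compactness of $K$.
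\end{proof}

\begin{lem}\label{plant}
Given $1\le\lambda'<\lambda''$ and $\delta'',\ell>0$, there are $S>\ell$ and $0<\delta'\le\delta''$ with the following property. Let $g$ be a $\lambda'$-map that is $C^2$, with $\|D^2g\|\le\delta'$, on an open ball $B$ of radius $S$. Then $g$ can be changed on a compact subset of $B$ to a $\lambda''$-map $g'$ that is $C^2$ with $\|D^2g'\|\le\delta''$ on $B$, and is translation by an integer vector on the concentric ball of radius $\ell$.
\end{lem}

\begin{proof}
Conjugating by a translation, we may center $B$ at $0$. Let $\mathcal L$ be the set of matrices with positive determinant and singular values in $[1/\lambda',\lambda']$, and let $A=Dg(0)\in\mathcal L$. Polar decomposition gives a smooth path $A(t)$ in $\mathcal L$, equal to $I$ for $t\le0$ and to $A$ for $t\ge1$, whose first two derivatives are bounded independently of $A$. Consider the slow spiral
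\[ \psi(x)=A\bigl(\eps\log(|x|/\ell)\bigr)\,x,\qquad\psi(0)=0. \]
Then $D\psi$ is within $O(\eps)$ of $\mathcal L$, and $D^2\psi=O(\eps/\ell)$.

Take $S\ge4\ell e^{1/\eps}$ and $\delta'=S^{-2}$. Let $w\in\Z^d$ be nearest to $g(0)$. Let $\chi$ be a fixed smooth function with $\chi=0$ on $B(0,\frac14)$ and $\chi=1$ outside $B(0,\frac12)$. On $B$ put
\[ g'(x)=w+\psi(x)+\chi(x/S)\bigl(g(x)-w-Ax\bigr). \]
This equals $x+w$ for $|x|\le\ell$ and $g(x)$ for $|x|\ge S/2$. By Taylor's formula, the first two derivatives of the last term are $O(1/S)$. For small $\eps$ and large $S$, the map $g'$ therefore satisfies the $C^2$ bound and is a proper, locally $\lambda''$-bi-Lipschitz map of $\R^d$. So it is a $\lambda''$-map.
\end{proof}

Let $c$ be a porosity constant for all the $G_i$ and the identity. The rescalings $G_i^N(x)=NG_i(x/N)$ have the same constants $\lambda$ and $c$. Put $\lambda_n=(1+2^{-n})\lambda$.

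We define inductively powers of two $M_0<M_1<\cdots$, numbers $\delta_n$ and $S_n$, and $\lambda_0$-maps $P_n$ supported in $[0,\ell_n]^d$, where $\ell_n$ is a multiple of $M_{n-1}$. We use the following terms.
\begin{itemize}
\item An \emph{$n$-cube} is a cube of the grid $M_n\Z^d$.
\item A \emph{copy} of $P_j$ in a map $g$ is a cube $v+[0,\ell_j]^d$ on which $g(v+x)=v'+P_j(x)$, with $v,v'\in\Z^d$.
\item A map is \emph{marked} on an $n$-cube $Q$ if, for $1\le j\le n$, every $j$-cube in $Q$ contains a copy of $P_j$.
\end{itemize}
The map $P_n$ will be marked on every $(n-1)$-cube in $[0,\ell_n]^d$.

Start with $M_0=\delta_0=\ell_1=1$ and $P_1=\mathrm{id}$. Given $P_n$, apply Lemma~\ref{plant} with $(\lambda',\lambda'',\delta'',\ell)=(\lambda_n,\lambda_{n-1},\delta_{n-1},2\sqrt d\,\ell_n)$, and call the resulting constants $S_n$ and $\delta_n$. Choose $M_n$ with $cM_n\ge2S_n$. The definition of $P_{n+1}$ uses the next lemma, which involves only the data chosen so far.

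\begin{lem}\label{mark}
Let $g$ be a $\lambda_n$-map and $Q$ an $n$-cube. Suppose that, for $1\le j\le n$, every $j$-cube in $Q$ contains an open ball of radius $S_j$ on which $g$ is $C^2$ with $\|D^2g\|\le\delta_j$. Then $g$ can be changed in $\inte Q$ to a $\lambda_0$-map that is marked on $Q$.
\end{lem}

\begin{proof}
The case $n=0$ is empty. For $n\ge1$, apply Lemma~\ref{plant} in the ball of radius $S_n$. We get a $\lambda_{n-1}$-map $g'$ that is an integer translation on a cube $Q'\subset Q$ of side $\ell_n$, made of $(n-1)$-cubes. Since $\delta_{n-1}\le\delta_j$ for $j<n$, the hypothesis for these $j$ still holds for $g'$. Replace $g'$ by a copy of $P_n$ on $Q'$, and apply the induction hypothesis to $g'$ on each other $(n-1)$-cube in $Q$. All these changes preserve boundary values, so they combine to a $\lambda_0$-map.
\end{proof}

Put $N_n=nM_n$. Let $\widehat Q_n$ be a large cube, made of $n$-cubes, containing the supports of all the $G_i^{N_n}$ and the $2\eta N_n$-neighborhood of $N_nK$. By porosity, Lemma~\ref{mark} applies to $G_i^{N_n}$ on each $n$-cube of $\widehat Q_n$. Let $H_{n,i}$ be the result of marking all these cubes. Whenever two of the maps $G_i^{N_n}$ agree on an $n$-cube, we make the same choice for both on that cube.

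To form $P_{n+1}$, take a large cube $[0,\ell_{n+1}]^d$ made of $n$-cubes. Place in it disjoint translates of the maps $H_{n,i}|_{\widehat Q_n}$, by vectors in $M_n\Z^d$. (Translating a map means conjugating it.) On every remaining $n$-cube use a translate of one fixed marking of the identity. As $M_n$ is prime to $3$, for large $\ell_{n+1}$ the map $P_{n+1}$ has copies of $P_n$ at positions in every residue class modulo $3^n\Z^d$. This completes the induction.

For $u:\Z^d\to\Z^d$, let $\nabla u(v)=(u(v+e_i)-u(v))_{i\le d}$. Let $\pi_n$ be the pattern $\nabla\lfloor P_n\rfloor$ on $\{0,\dots,\ell_n-1\}^d$, where integer parts are taken coordinatewise. These patterns use one finite alphabet. Let $X$ be the subshift of configurations all of whose finite patterns occur in some $\pi_n$.

It is nonempty because $\ell_n\to\infty$. Every $\pi_n$ occurs in every element of $X$, because all later $P_k$ are marked on all their $n$-cubes. Looking inside $\pi_{n+1}$ for large $n$, we conclude that
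\begin{equation}\label{min}
3^m\Z^d\ \text{ acts minimally on }X\text{ for every }m\ge0 .
\end{equation}

Let $Y$ be any aperiodic subshift, and let $\Omega$ be the suspension of $X\times Y$. We view $z=(\xi,y)\in X\times Y$ as the labeled Delone set $\Z^d$. Write $\xi=\nabla u$, and let $\bar u$ be the multilinear interpolation of $u$ on unit cubes. Then
\[ a_{z-t}(v)=\bar u(t+v)-\bar u(t) \]
defines a PE cocycle on $\Omega$. It is proper, since $|u(v)-u(v')|\ge|v-v'|/\lambda_0-\sqrt d$.

\begin{prop}\label{nosmooth}
The class $[a]$ contains no PE cocycle $b$ for which all the $b_T$ are injective and $C^\infty$.
\end{prop}

\begin{proof}
Suppose that $b=a+\partial s$ is one, with $s$ PE. For large $n$, define $f_n$ on the $\eta N_n$-neighborhood of $N_nK$ as follows. On $N_nB(x,\eta)$, for $x\in K$, let $f_n=H_{n,i}$, where $G_i=f$ on $B(x,2\eta)$. Every $n$-cube meeting $N_nB(x,\eta)$ lies in $N_nB(x,2\eta)$, so our convention on choices makes $f_n$ well defined. Marking preserves the image of each $n$-cube, so
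\[ |f_n(v)-N_nf(v/N_n)|\le\lambda\sqrt d\,M_n . \]

Let $\bar u_n$ be the multilinear interpolation of $\lfloor f_n\rfloor$, and fix $y\in Y$. The pattern of $H_{n,i}$ occurs in $\pi_{n+1}$. So for each $x\in K$ there is $T=(\xi,y)\in X\times Y$ with $\xi=\nabla\lfloor f_n\rfloor$ on the lattice points of $N_nB(x,\frac34\eta)$. Put
\[ A_n(v)=\bar u_n(v)+s(T-v)\qquad\text{for }v\in N_nB(x,\eta/2). \]
Since $s$ is PE, for large $n$ this does not depend on the choice of $x$ or $T$. On each of these balls, $A_n-b_T$ is constant. So $A_n$ is $C^\infty$, and is injective on each ball.

The maps $g_n(v)=A_n(N_nv)/N_n$ are therefore $C^\infty$ near $K$ and injective on subsets of $K$ of diameter less than $\eta/2$. They satisfy $|g_n-f|=O(1/n)$, contradicting Proposition~\ref{imm}.
\end{proof}

By Theorem~\ref{B}, $[a]$ is the class of a shape change $h:\Omega\to\Omega'$. We have shown that this particular homeomorphism has no smooth factorization. It remains to rule out all other homeomorphisms between the two spaces.

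\section{Homeomorphic tiling spaces that are not diffeomorphic}\label{s7}

We choose $Y$ to be a Toeplitz subshift, by a diagonal argument.

A \emph{skeleton} is a partial map $w:\Z^d\to\{0,1\}$ that is invariant under $q\Z^d$ for some power $q$ of $3$, and is not defined everywhere. Its undefined sites are \emph{holes}. A \emph{completion} of $w$ is an extension $y:\Z^d\to\{0,1\}$ with no nonzero period, such that each site $v$ has a coset $v+3^m\Z^d$ on which $y$ is constant.

The orbit closure $Y_y$ of a completion is minimal, and hence aperiodic. Each of its patterns occurs in each of its elements along a whole coset of some $3^m\Z^d$. By \eqref{min}, $X\times Y_y$ is minimal. Let $\Omega_y$ be its suspension.

\begin{defin}
A \emph{code} consists of an integer $\rho\ge1$ and functions $\gamma_1,\dots,\gamma_d$, with values in $\Z^d$, defined on all configurations $z$ over the alphabet of $X\times\{0,1\}^{\Z^d}$ and depending only on $z[\rho]$. Put $\Gamma_i(z,r)=\sum_{j=0}^{r-1}\gamma_i(z-je_i)$. A PE self-homeomorphism $k$ of $\Omega_y$ \emph{has this code} if
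\begin{enumerate}
\item[(a)] $\rho^{-1}|v|-\rho\le|k_T(v)|\le\rho(|v|+1)$ for all $T$ and $v$;
\item[(b)] $k^{-1}(T)[t]$ is determined by $T[\rho(t+1)]$, for all $t\ge0$;
\item[(c)] $|k_z(re_i)-\Gamma_i(z,r)|\le\rho$ for all $z\in X\times Y_y$, all $i$ and all integers $r\ge1$.
\end{enumerate}
\end{defin}

There are countably many codes, and every PE self-homeomorphism has one. Condition (a) is Lemma~\ref{qi}. For (b), write $g=k^{-1}$. Each $u$ with $|u|\le t$ is $g_T(v)$ for some $|v|=O(t+1)$, and the pattern of $g(T)$ near $u$ is that of $g(T-v)$ near $0$. For (c), let $\sigma(z)\in[0,1)^d$ be the vector with $k(z)-\sigma(z)\in X\times Y_y$. Take $\gamma_i(z)=k_z(e_i)+\sigma(z-e_i)-\sigma(z)$, extended arbitrarily to other patches.

\begin{lem}\label{diag}
Given a skeleton $w$ and a code, there is a skeleton $w'$ extending $w$ with the following property. If $y$ completes $w'$ and $k$ is a PE self-homeomorphism of $\Omega_y$ with this code, then $C_\mu[k]$ is invertible for every invariant probability measure $\mu$.
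\end{lem}

\begin{proof}
After a translation, we may assume that $w$ is $q\Z^d$-periodic and that its holes include $q\Z^d$. Let $y^0$ be obtained by filling all holes with $0$. We choose a large multiple $r$ of $q$, and then a much larger power $q'$ of $3$. Constants denoted $C$ may change from line to line, but do not depend on $r$ or $q'$.

For each $i$, let $w_i$ be the skeleton that equals $1$ on $\Lambda_i=\{0,re_i\}+q'\Z^d$, has holes on $-qe_i+q'\Z^d$, and equals $y^0$ elsewhere. If some $w_i$ has no completion that admits a self-homeomorphism with the given code, take $w'=w_i$. Otherwise we claim that
\begin{equation}\label{gamma}
\min_\pm\bigl|\Gamma_i((\xi,y^0),r)\pm re_i\bigr|\le C\qquad\text{for all $i$ and all }\xi\in X .
\end{equation}

Fix $i$, a completion $y$ of $w_i$, and a self-homeomorphism $k$ with the code. Fix $j\ne i$, and call $v\in\Z^d$ a \emph{defect} if $y(v)\ne y(v+qe_j)$. The sites $0$ and $re_i$ are defects, and all defects lie within $2q$ of $\Lambda_i$. Let $z=(\xi,y)$ and $S=k(z)$. The second layer of labels of $S$ agrees with a translate of $y^0$ outside the closed $q$-neighborhood of some translate $\Lambda'$ of $\Lambda_i$.

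Put $t=\rho(q+1)$, and let $u=k_z(v)$ with $v\in\{0,re_i\}$. We show that $u$ is within $t+q$ of $\Lambda'$. If not, $(S-u)[t]$ is a patch of the suspension of $X\times\{\text{translates of }y^0\}$, which is minimal by \eqref{min}. This patch then recurs in $S$ in every ball of radius $C$ that avoids the $q$-neighborhood of $\Lambda'$. So the points $u'$ with $(S-u')[t]=(S-u)[t]$ are relatively dense, with a constant independent of $q'$ once $q'$ is large. By (b), each $k_z^{-1}(u')$ is a defect. By (a), the defects are relatively dense with a constant independent of $q'$. This is false for large $q'$.

Since $k_z(0)=0$, it follows that $k_z(re_i)$ is within $2(t+q)$ of $\{0,\pm re_i\}+q'\Z^d$. For large $r$ and $q'$, condition (a) leaves only the possibilities $\pm re_i$. The configurations $y$ and $y^0$ differ in at most three sites within distance $\rho$ of the segment $[0,re_i]$. So (c) gives \eqref{gamma}.

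Now let $w'$ have holes on $q'\Z^d$ and equal $y^0$ elsewhere. Let $y$ complete $w'$, and let $k$ have the code. For $v\in q\Z^d$, the configurations $y-v$ and $y^0$ differ in at most one site within distance $\rho$ of $[0,re_i]$. By \eqref{gamma} and (c),
\[ \min_\pm|k_T(re_i)\pm re_i|\le C \]
for all $T=(\xi,y-v)$ with $\xi\in X$. Translates of these tilings by vectors of length at most $q\sqrt d$ are dense in $\Omega_y$. By (a) and the cocycle identity, the estimate holds on all of $\Omega_y$, with a larger $C$.

Since $\Omega_y$ is connected, the sign does not depend on $T$ when $r>C$. Integrating, we find that the $i$-th column of $C_\mu[k]$ is within $C/r$ of $\pm e_i$. For large $r$ this matrix is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Build an increasing sequence of skeletons, starting from the empty one, that carries out the following countable list of tasks.
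\begin{itemize}
\item For each code, apply Lemma~\ref{diag}.
\item For each site, fill it if it is still a hole.
\item For each nonzero $v\in\Z^d$, choose a hole $p$ and arrange that $p$ and $p+v$ carry different symbols.
\end{itemize}
Passing to a larger period allows us to perform the last two kinds of task while keeping some holes. The union $y$ is a completion of every skeleton in the sequence. Let $\Omega=\Omega_y$. It is minimal and aperiodic, and every PE self-homeomorphism of $\Omega$ satisfies the hypothesis of Proposition~\ref{average}. Let $h:\Omega\to\Omega'$ be a shape change with the class $[a]$ of Section~\ref{s6}, as provided by Theorem~\ref{B}.

Suppose that $g:\Omega\to\Omega'$ is a PE homeomorphism with all $g_T$ of class $C^\infty$. A smooth shape change followed by an MLD equivalence would be such a map. Put $k=h^{-1}\circ g$. By Proposition~\ref{average} and Lemma~\ref{factor}, $k$ is homotopic to a PE homeomorphism $k'$ whose cocycle consists of diffeomorphisms. Then $g\circ k'^{-1}$ is PE and homotopic to $h$, and its cocycle consists of $C^\infty$ homeomorphisms. This contradicts Proposition~\ref{nosmooth}, and proves the first assertion.

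Finally, suppose that $g:\Omega\to\Omega'$ is a homeomorphism with each $g_T$ of class $C^1$, and with $Dg_T(0)$ invertible and continuous in $T$. Fix $r$ so small that the mollified cocycle $g^r_T$ of \eqref{conv} has invertible derivative everywhere. By Lemma~\ref{basic}(b), there are PE maps $g-s$ whose cocycles $b$ are uniformly as close to $g_T$ as we wish. With $r$ fixed, $Db^r_T$ is then uniformly close to $Dg^r_T$, and has bounded inverse. By Hadamard's theorem, $b^r$ consists of $C^\infty$ diffeomorphisms. It is the cocycle of a PE map homotopic to $g$, which is a homeomorphism by Lemma~\ref{factor}. We have just excluded such a map.
\end{proof}

\begin{rem}
Sections \ref{s6} and \ref{s7} use the assumption $d\ge5$ only through Proposition~\ref{imm}. An immersion with the same properties in dimension four would extend Theorem~\ref{C} to $d=4$. Our construction does not provide one, since Theorem~\ref{KS} is not available there.
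\end{rem}

\end{document}
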